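\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title{Quantization of the angle between two intermediate subfactors.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $N\subseteq P,Q\subseteq M$ is a noncommuting irreducible quadrilateral of II$_1$ factors whose four sides are $3$-transitive, we show that $N\subseteq P$ has depth less than $2[P:N]$. Hence only finitely many standard invariants occur below any index, and the possible angles form a sequence increasing to $\pi/2$. Without any transitivity, we show that if $P$ and $Q$ make a single angle $\theta$, and $1$, $\sqrt{[P:N]}$ and $\sec\theta$ are the sides of a nondegenerate triangle, then $P$ and $Q$ generate a finite depth extension of $N$. The possible pairs of index and angle are discrete in this region, and infinite depth occurs on both of its edges. There is a similar result for cocommuting quadrilaterals. The proofs use couplings of random walks on principal graphs.
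\end{abstract}

\section{Introduction}

Let $N\subseteq M$ be II$_1$ factors with $N'\cap M=\mathbb C$. One intermediate subfactor places no restriction on the indices beyond that of \cite{J}, as the Fuss-Catalan algebras of Bisch and Jones \cite{BJ} show. For two intermediate subfactors $P$ and $Q$ there is a further invariant, the spectrum of $e_Pe_Qe_P$, introduced by Sano and Watatani in \cite{SW}. We will say that $P,Q\neq N$ make the \emph{single angle} $\theta\in(0,\pi/2)$ if
$$e_Pe_Qe_P=e_N+\cos^2\theta\,(e_P-e_N),\qquad e_Qe_Pe_Q=e_N+\cos^2\theta\,(e_Q-e_N).$$
This always happens when $e_P$ and $e_Q$ do not commute and $N\subseteq P$ and $N\subseteq Q$ are $2$-transitive.

In \cite{GJ}, Grossman and Jones asked whether the angle is quantized, that is, confined to a discrete set, at least in some range. They showed that if the four elementary subfactors $N\subseteq P$, $N\subseteq Q$, $P\subseteq M$ and $Q\subseteq M$ are all Temperley-Lieb then just two noncommuting quadrilaterals exist. In \cite{G}, Grossman found the angle whenever the lower indices are less than $4$. In both cases the angle is quantized because an index below $4$ is.

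In \cite{GI}, Grossman and Izumi studied the much larger class in which the four sides are only $3$-transitive. It contains a quadrilateral for each symmetric group $S_n$, $n\geq3$, and quadrilaterals built from the Haagerup and Asaeda-Haagerup subfactors (see also \cite{AG}). They proved that $\sec\theta=[P:N]-1$ and classified the examples up to index $4$. Beyond $4$ their formula does not stop the index and the angle from varying continuously. Bisch and Lim \cite{BL} have recently considered cocommuting quadrilaterals with $[M:P]=[P:N]-1$, and shown that under two further commutation relations the index is an integer. Bakshi, Das, Liu and Ren \cite{BDLR} proved a lower bound for an averaged angle between minimal intermediate subfactors. We know of no earlier result making the angle discrete above index $4$ in the class of \cite{GI}.

The difficulty is that $3$-transitivity says nothing about the principal graphs beyond depth $3$, so there is no skein theory to calculate with. We will show that nevertheless the angle controls the whole graph.

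\begin{theorem}\label{main}
Suppose $\begin{array}{ccc}P&\subset&M\\ \cup&&\cup\\ N&\subset&Q\end{array}$ are II$_1$ factors with $N'\cap M=\mathbb C$ and $M=(P\cup Q)''$. Suppose that $P$ and $Q$ have finite index over $N$ and make a single angle $\theta$, and put $\delta=\sqrt{[P:N]}$. Then $N\subseteq M$ has finite index and finite depth in each of the following cases:

a) The four elementary subfactors have finite index and are $3$-transitive. In this case the depth of $N\subseteq P$ is less than $2\delta^2$.

b) The numbers $1$, $\delta$ and $\sec\theta$ are the sides of a nondegenerate triangle, i.e.\ $|\sec\theta-\delta|<1$. In this case the depth of $N\subseteq P$ is at most $1+2\cot^2\gamma$, where $\gamma$ is the angle of the triangle opposite the side of length $1$.

c) The quadrilateral cocommutes and $[M:P]\geq\frac12[P:N]$. In this case the depth of $N\subseteq P$ is at most $1+2\sec^2\theta$.
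\end{theorem}

By the standard invariant of a quadrilateral we mean the planar algebra of $N\subseteq M$ together with $e_P$ and $e_Q$.

\begin{corollary}\label{quant}
For each $\theta_0<\pi/2$ only finitely many standard invariants satisfy a) or c) with $\theta\leq\theta_0$. So the angles occurring in these cases form a sequence increasing to $\pi/2$. In case b) only finitely many standard invariants have $(\delta,\theta)$ in a given compact subset of the region $|\sec\theta-\delta|<1$. In all three cases $\cos^2\theta$ lies in a cyclotomic field.
\end{corollary}

This answers the quantization question for the $3$-transitive quadrilaterals at all indices. By \cite{GI} the sequence for case a) begins with $\sec\theta=2$, $1+\sqrt2$, $\frac{3+\sqrt5}2$, $3$. Note that b) and c) involve no transitivity, and that b) assumes nothing about the upper sides, not even finite index.

For integer index $n$ the proof of a) gives the bound $2n-2$, which the symmetric group attains. The strict inequality in b) cannot be relaxed on either side. We do not find all the terms of the sequence in \ref{quant}, and we prove nothing when there are several distinct angles or when $\sec\theta\leq\delta-1$.

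Our method is to run the random walk on the principal graph and watch the probability of stepping towards the root. The quadrilateral supplies squares along which such a step can be carried from one vertex of a geodesic to the next. In each of the three cases the probability grows by a fixed amount every two steps, so the geodesic must end. The model is the bound on the diameter of a graph with many short cycles due to Mulder \cite{Mu} and Terwilliger \cite{T}; the use of couplings follows Ollivier's Bonnet-Myers theorem \cite{Ol}. The squares come from Landau's formula for the projection onto $PQ$ (see \cite{GJ}) and Ocneanu's renormalization rule for connections (see \cite{EK}). The fusion rules of \S\ref{consequences} are essentially those found in \cite{GI}; we include their short proofs.

\section{Background.}

\subsection{Bimodules.}

We refer to \cite{Bi} and \cite{LR} for the following facts about bifinite bimodules over II$_1$ factors. We write $EF$ for the relative tensor product, $\bar E$ for the conjugate, $1$ for a trivial bimodule, and $E\subseteq F$ if $E$ is isomorphic to a sub-bimodule of $F$.

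Each $E$ has a dimension $d(E)$, the square root of its minimal index, which is additive and multiplicative. It is invertible iff $d(E)=1$. The standard cups and caps give a positive trace $\Tr$ on $\End(E)$ with $\Tr(1)=d(E)$, and hence a norm $\|S\|^2=\Tr(S^*S)$ on each intertwiner space. Frobenius reciprocity, which bends a string from the top of a box to the bottom, is an isometry for these norms. The value of a closed diagram depends only on its isotopy class on the sphere. If $E$ is irreducible and $f\in\End(EF)$, closing the $F$ string of $f$ gives the scalar $\Tr(f)/d(E)$.

\vskip 5pt
NOTATION: Throughout, $N\subseteq P,Q\subseteq M$ are II$_1$ factors with $N'\cap M=\mathbb C$, $M=(P\cup Q)''$ and $[P:N]=[Q:N]=\delta^2<\infty$. (The two indices are equal when there is a single angle, by \ref{iso}.) We put
$$A={}_NL^2(P)_P,\qquad C={}_NL^2(Q)_Q,$$
and, when $[M:N]<\infty$,
$$B={}_PL^2(M)_M,\qquad D={}_QL^2(M)_M .$$
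These are irreducible, $d(A)=d(C)=\delta$, and $AB\cong CD\cong{}_NL^2(M)_M$ is also irreducible. As $N-N$ bimodules $A\bar A=L^2(P)$ and $C\bar C=L^2(Q)$, and the cups $1\to A\bar A$, $1\to C\bar C$ are $\delta^{1/2}$ times the inclusions of $L^2(N)$.
\vskip 5pt

As in \cite{GJ}, the subfactor with bimodule $E$ is \emph{$2$-transitive} if $\dim\End(E\bar E)=2$, and \emph{$3$-transitive} if in addition $\dim\End(E\bar EE)\leq5$. (These are also called $2$- and $3$-supertransitive.) Both conditions pass from $E$ to $\bar E$. The quadrilateral \emph{cocommutes} if the linear span $PQ$ is dense in $L^2(M)$; by \cite[\S3.3]{GJ} this agrees with the usual definition.

\subsection{The principal graph.}

Let $\Gamma$ be the principal graph of $N\subseteq P$. Its even vertices are the classes of irreducible sub-bimodules of the $(A\bar A)^k$, its odd vertices are those of the $(A\bar A)^kA$, and $y$ is joined to $x$ when $x\subseteq yA$. We write $|a|$ for the distance in $\Gamma$ from the trivial bimodule to $a$. The \emph{depth} is the supremum of $|a|$.

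We will need a larger graph. For $K=N,P,Q$, and also $K=M$ when $[M:N]<\infty$, a \emph{$K$-vertex} is the class of an irreducible $N-K$ sub-bimodule of $y\otimes_NL^2(K)$ for some even vertex $y$. So the $N$- and $P$-vertices are the vertices of $\Gamma$. If $E$ is one of $A,B,C,D$ or a conjugate of one of them, we say there is an $E$-edge from $a$ to $b$ when $b\subseteq aE$, and we put
$$\pi_E(a,b)=\dim\Hom(b,aE)\,\frac{d(b)}{d(a)d(E)}.$$
Then $\pi_E(a,\cdot)$ is a probability measure. If $b\subseteq aE$ then $a\subseteq b\bar E$, so $d(a)\leq d(b)d(E)$ and
\begin{equation}\label{least}
\pi_E(a,b)\geq d(E)^{-2}.
\end{equation}
The point mass at a vertex $a$ is written $1_a$.

\section{Generalities.}

\subsection{Multiplication.}

\begin{lemma}\label{iso}
If $P$ and $Q$ make a single angle then $A\bar A\cong C\bar C$.
\end{lemma}
\begin{proof}
By the definition, $e_N+\sec\theta\,(e_Q-e_N)$ restricts to a unitary $N-N$ intertwiner from $L^2(P)$ onto $L^2(Q)$.
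\end{proof}

Multiplication defines a $P-Q$ intertwiner $m$ from $\bar AC=L^2(P)\otimes_NL^2(Q)$ to $L^2(M)$. It is bounded, as one sees by expanding in a finite Pimsner-Popa basis for $P$ over $N$. The same is true for longer products of $P$ and $Q$. In particular a cocommuting quadrilateral has finite index.

\begin{lemma}\label{total}
As an $N-N$ bimodule $L^2(M)$ is a direct sum of even vertices of $\Gamma$ whenever $P$ and $Q$ make a single angle. If moreover $\Gamma$ is finite then $N\subseteq M$ has finite index and finite depth.
\end{lemma}
\begin{proof}
The images of the $(A\bar AC\bar C)^k\cong(A\bar A)^{2k}$ under multiplication span a dense subspace of $L^2(M)$. This gives the first claim. For an irreducible inclusion of any index, each bifinite irreducible $N-N$ bimodule has finite multiplicity in $L^2(M)$ \cite[\S3]{ILP}. This gives the second.
\end{proof}

Let $F$ be a $P-K$ bimodule and $H$ a $Q-K$ bimodule. Rotation by one click is the isometry
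$$\rot:\Hom(F\bar H,\bar AC)\longrightarrow\Hom(AF,CH)$$
which bends the $\bar A$ string round the left of the box and the $\bar H$ string round the right. For $F=\bar A$ and $H=\bar C$ it sends $\End(\bar AC)$ to the $N-N$ intertwiners from $L^2(P)$ to $L^2(Q)$. The next result is a form of Landau's theorem which does not need $[M:N]<\infty$.

\begin{proposition}\label{landau}
The support of $m^*m$ is a minimal projection $z\in\End(\bar AC)$, whose range $Z$ is isomorphic to $L^2(PQ)$. Put $p=d(Z)/\delta^2$. Then, as maps from $L^2(P)$ to $L^2(Q)$,
$$\rot(1)=\delta e_N,\qquad\rot(z)=\delta p\,e_Q .$$
If $P$ and $Q$ make the single angle $\theta$ then
\begin{equation}\label{p}
1/p=1+(\delta^2-1)\cos^2\theta .
\end{equation}
\end{proposition}
\begin{proof}
A $P-Q$ endomorphism of $L^2(PQ)$ sends $1$ to an $N$-central vector of $L^2(M)$, which is a multiple of $1$. So $L^2(PQ)$ is irreducible, and by polar decomposition $m^*m=cz$ with $z$ minimal and $c>0$.

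From the description of the cups, for $f\in\End(\bar AC)$, $a\in P$ and $b\in Q$,
$$\langle\rot(f)a,b\rangle=\delta\,\langle f(a\otimes1),1\otimes b\rangle .$$
Hence $\rot(1)=\delta e_N$ and $\rot(m^*m)=\delta e_Q$. Since $\rot$ preserves inner products, $c\,d(Z)=\delta^2\Tr(e_N)=\delta^2$, so $c=1/p$. In the same way $c^2d(Z)=\delta^2\Tr(e_Pe_Qe_P)$, the trace being that of $\End(A\bar A)$, and this is (\ref{p}).
\end{proof}

If $[M:N]<\infty$ then $B\bar D={}_PL^2(M)_Q$ contains $Z$, and equals it iff the quadrilateral cocommutes. In that case $p=[M:P]/[P:N]$.

\subsection{Couplings.}

In this subsection we fix an edge of $\Gamma$, from an even vertex $y$ to an odd vertex $x$, and put $n=\dim\Hom(x,yA)$.

For irreducible $a,b,c$ let $q(a,b,c)\in\End(aEE')$ be the projection onto the $c$-isotypic part of $b'E'$, where $b'$ is the $b$-isotypic part of $aE$. The bimodules $E$ and $E'$ will be clear from the context. For $f\in\End(AF)$ and $f'\in\End(\bar AC)$ define measures on the irreducibles $v\subseteq xF$ and $u\subseteq yC$ by
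$$\mu_f(v)=\frac{\delta}{n\,d(x)}\Tr\big(q(y,x,v)(1_y\otimes f)\big),\qquad
\nu_{f'}(u)=\frac{\delta}{n\,d(y)}\Tr\big(q(x,y,u)(1_x\otimes f')\big).$$
(Inside a tensor product $1_y$ is the identity map of $y$.) They depend linearly on $f$ and $f'$, and are positive if $f$ and $f'$ are.

\begin{lemma}\label{measures}
(i) The total masses of $\mu_f$ and $\nu_{f'}$ are $\Tr(f)$ and $\Tr(f')$.

(ii) $\mu_1=\delta\,d(F)\,\pi_F(x,\cdot)$ and $\nu_1=\delta^2\pi_C(y,\cdot)$.

(iii) If $F=\bar A$ then $\mu_{e_N}=1_y$. If $f'$ is the projection onto an invertible summand $\sigma$ of $\bar AC$ then $\nu_{f'}=1_{x\sigma}$.
\end{lemma}
\begin{proof}
(i) The sum over $v$ of the $q(y,x,v)$ is $q\otimes1_F$, where $q\in\End(yA)$ has trace $n\,d(x)$. Closing the $F$ string of $f$ gives $\Tr(f)/\delta$. The same argument works for $\nu$.

(ii) The trace of $q(y,x,v)$ is $n\dim\Hom(v,xF)\,d(v)$, and similarly for $q(x,y,u)$.

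(iii) The range of $1_y\otimes e_N$ is a copy of $y$, and that of $1_x\otimes f'$ is a copy of the irreducible $x\sigma$. So each measure lives on one vertex, and it has mass $1$ by (i).
\end{proof}

\begin{definition}
Two measures $\nu$ and $\mu$ are {\rm coupled along} $H$ if there are numbers $w(u,v)\geq0$, vanishing unless $v\subseteq uH$, with $\sum_vw(u,v)=\nu(u)$ and $\sum_uw(u,v)=\mu(v)$.
\end{definition}

\begin{lemma}\label{coupling}
Let $T\in\Hom(F\bar H,\bar AC)$ and $S=\rot(T)$. Then $\nu_{TT^*}$ and $\mu_{S^*S}$ are coupled along $H$.
\end{lemma}
\begin{proof}
Put
$$w(u,v)=\frac{\delta}{n\,d(x)}\,\|q(y,u,v)(1_y\otimes S)q(y,x,v)\|^2,$$
$$w'(u,v)=\frac{\delta}{n\,d(y)}\,\|q(x,y,u)(1_x\otimes T)q(x,v,u)\|^2 .$$
Both vanish unless $v\subseteq uH$. Intertwiners preserve isotypic parts, so $\sum_uw(u,v)=\mu_{S^*S}(v)$ and $\sum_vw'(u,v)=\nu_{TT^*}(u)$. It remains to see that $w=w'$.

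Let $\xi_1,\xi_2,\xi_3,\xi_4$ run through orthonormal bases, for the trace norm, of
$$\Hom(x,yA),\quad\Hom(v,xF),\quad\Hom(u,yC),\quad\Hom(v,uH),$$
and consider the closed diagram
$$\Theta=\Tr\big(\xi_4^*(\xi_3^*\otimes1_H)(1_y\otimes S)(\xi_1\otimes1_F)\xi_2\big).$$
The maps $\sqrt{d(x)d(v)}\,(\xi_1\otimes1)\xi_2$ are isometries whose range projections are orthogonal with sum $q(y,x,v)$. Likewise the $\sqrt{d(u)d(v)}\,(\xi_3\otimes1)\xi_4$ give $q(y,u,v)$. The corresponding matrix entries of $1_y\otimes S$ are the scalars $\sqrt{d(x)d(u)}\,\Theta$ in $\End(v)$. Hence
$$w(u,v)=\frac\delta n\,d(u)d(v)\sum_{\xi_1,\xi_2,\xi_3,\xi_4}|\Theta|^2 .$$
Bending a string in $\xi_1^*$ and in $\xi_4^*$ gives orthonormal bases $\eta_1$ of $\Hom(y,x\bar A)$ and $\eta_4$ of $\Hom(u,v\bar H)$. The same calculation gives the same formula for $w'(u,v)$, with $\Theta$ replaced by
$$\Theta'=\Tr\big(\xi_3^*(\eta_1^*\otimes1_C)(1_x\otimes T)(\xi_2\otimes1_{\bar H})\eta_4\big).$$
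On the sphere $\Theta$ and $\Theta'$ are the same diagram, namely a square with sides $y,x,v,u$ and corners $\xi_1,\xi_2,\xi_4^*,\xi_3^*$, each corner being joined to the box $T$.
\end{proof}

We apply this to two intertwiners. Write $\zeta=\nu_z/(p\delta^2)$, a probability measure which depends on the chosen edge.

\begin{proposition}\label{two}
(i) Suppose $P$ and $Q$ make the single angle $\theta$. For $0\leq t\leq2p$ put
$$a=\delta^2t^2\cos^2\theta,\qquad b=t(2-t/p)\geq0,\qquad\kappa=t^2\cos^2\theta-(t-1)^2 .$$
Then $\pi_C(y,\cdot)-b\zeta$ and $a\,\pi_{\bar A}(x,\cdot)-\kappa1_y$ are coupled along $\bar C$.

(ii) If $[M:N]<\infty$ then $\zeta$ and $\pi_B(x,\cdot)$ are coupled along $D$.
\end{proposition}
\begin{proof}
(i) Take $T=\delta^{-1}(tz/p-1)\in\End(\bar AC)$. By \ref{landau}, $S=te_Q-e_N$. So
$$TT^*=\frac1{\delta^2}-\frac b{p\delta^2}\,z,\qquad S^*S=t^2\cos^2\theta-\kappa e_N .$$
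Now use \ref{measures} and \ref{coupling}.

(ii) Take $T=m^*\in\Hom(B\bar D,\bar AC)$. Then $TT^*=z/p$, and $S^*S$ is a scalar because $AB$ is irreducible. Divide both measures by their common mass.
\end{proof}

The important term is $-\kappa1_y$. When $\kappa>0$ the coupled step from $x$ goes back to $y$ less often than the random walk would.

\section{Restrictions on the principal graph.}

In this section $P$ and $Q$ make the single angle $\theta$.

\subsection{Heights.}

\begin{definition}
A {\rm height} is an integer valued function $h$ on the $N$-, $P$- and $Q$-vertices which changes by exactly $1$ along each $A$- and $C$-edge. It is {\rm full} if it is also defined on the $M$-vertices and changes by exactly $1$ along each $B$- and $D$-edge. Given a height, we write
$$\phi_E(a)=\pi_E\big(a,\{b:h(b)<h(a)\}\big)$$
for the probability of stepping down from $a$ by $E$.
\end{definition}

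By \ref{iso} the principal graphs of $N\subseteq P$ and $N\subseteq Q$ have the same even vertices, at the same distances from the root. So distance from the root in these two graphs is a height. We call it the \emph{standard height}.

For an edge from $y$ to $x$ as before, write $\nu^-$ for the mass that $\nu$ gives to the vertices lower than $y$, and $\mu^-$ for the mass that $\mu$ gives to the vertices lower than $x$.

\begin{lemma}\label{compare}
Let $\nu$ and $\mu$ be coupled along $\bar C$, or along $D$ if the height is full. If $h(x)>h(y)$ then $\nu^-\leq\mu^-$. If $h(x)<h(y)$ then $\mu^-\leq\nu^-$.
\end{lemma}
\begin{proof}
If $w(u,v)>0$ then $|h(u)-h(v)|=1$. In the first case $h(u)<h(y)$ therefore implies $h(v)\leq h(y)<h(x)$. In the second $h(v)<h(x)$ implies $h(u)\leq h(x)<h(y)$.
\end{proof}

\begin{proposition}\label{myers}
Let $t,a,b,\kappa$ be as in \ref{two}, with $\kappa>0$. Suppose that $t=2p$, or that $[M:N]<\infty$ and the standard height extends to a full height. Then the depth of $\Gamma$ is at most $1+2/\kappa$.
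\end{proposition}
\begin{proof}
For an odd vertex $x$ put $\Psi(x)=a\,\phi_{\bar A}(x)+b\,\phi_B(x)$. If $t=2p$ then $b=0$ and all terms involving $B$ are to be omitted.

Let $y$ be adjacent to $x$. If $|x|>|y|$ then \ref{two} and \ref{compare} give
$$\phi_C(y)-b\zeta^-\leq a\,\phi_{\bar A}(x)-\kappa,\qquad\zeta^-\leq\phi_B(x),$$
so that $\phi_C(y)+\kappa\leq\Psi(x)$. If $|x|<|y|$ then $y$ is not below $x$, and they give
$$a\,\phi_{\bar A}(x)\leq\phi_C(y)-b\zeta^-,\qquad\phi_B(x)\leq\zeta^-,$$
so that $\Psi(x)\leq\phi_C(y)$.

Thus along a shortest path from the root, $\phi_C$ increases by at least $\kappa$ from each even vertex to the next. If $|y|=2k$ then $k\kappa\leq\phi_C(y)\leq1$.
\end{proof}

\subsection{The triangle.}

\begin{theorem}\label{triangle}
In case b) of \ref{main} the depth of $\Gamma$ is at most $1+2\cot^2\gamma$.
\end{theorem}
\begin{proof}
Put $s=\sec\theta$. The law of cosines may be written in the two forms
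$$s^2+\delta^2-1=2s\delta\cos\gamma,\qquad 1-(s-\delta\cos\gamma)^2=\delta^2\sin^2\gamma .$$
The first shows that $\gamma$ is acute, and with (\ref{p}) that $2p=s/(\delta\cos\gamma)$. So for $t=2p$ the second gives
$$\kappa=\frac{1-(s-\delta\cos\gamma)^2}{\delta^2\cos^2\gamma}=\tan^2\gamma>0 .$$
Apply \ref{myers}.
\end{proof}

\begin{remark}\label{half}{\rm
Eliminating $\theta$ by (\ref{p}), the triangle condition becomes $|2p-1|<1/\delta$. So it says that $PQ$ is close to half of $P\otimes_NQ$.}
\end{remark}

\subsection{Cocommuting quadrilaterals.}

\begin{lemma}\label{full}
If the quadrilateral cocommutes, the standard height extends to a full height.
\end{lemma}
\begin{proof}
For an $M$-vertex $v$ put $h(v)=2+\min\{|y|:v\subseteq yAB\}$. Let $x$ be a $P$-vertex with $v\subseteq xB$. Since $x\subseteq yA$ for some $y$ with $|y|=|x|-1$, we have $h(v)\leq|x|+1$. On the other hand, let $y$ attain the minimum. Since $B\bar D\cong Z\subseteq\bar AC$,
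$$x\subseteq v\bar B\subseteq yCD\bar B\cong yC\bar Z\subseteq yC\bar CA,$$
so $|x|\leq|y|+3=h(v)+1$. By parity $|x|$ and $h(v)$ differ by exactly $1$. The same argument with $P$ and $Q$ exchanged deals with the $D$-edges.
\end{proof}

\begin{theorem}\label{cocomm}
In case c) of \ref{main} the depth of $\Gamma$ is at most $1+2\sec^2\theta$, and $\delta^2\leq1+\sec^2\theta$.
\end{theorem}
\begin{proof}
Here $p=[M:P]/[P:N]\geq1/2$, so we may take $t=1$, for which $\kappa=\cos^2\theta$. Apply \ref{full} and \ref{myers}. The bound on $\delta$ follows from (\ref{p}).
\end{proof}

If $p<1/2$ then $\sec\theta<\delta$ by (\ref{p}). So \ref{triangle} and \ref{cocomm} together give finite depth for every cocommuting quadrilateral with a single angle satisfying $\sec\theta>\delta-1$.

\section{Quadrilaterals with $3$-transitive sides.}

\subsection{Consequences of $3$-transitivity.}\label{consequences}

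\begin{lemma}\label{fork}
Let $E_1$ and $E_2$ be irreducible, with $E_1$ $3$-transitive and $E_1\bar E_1\cong E_2\bar E_2$. Then $\bar E_1E_2$ is the sum of two irreducibles, one of which is invertible.
\end{lemma}
\begin{proof}
By Frobenius reciprocity $\dim\End(\bar E_1E_2)=2$, so $\bar E_1E_2=Y\oplus Y'$ with $Y$ and $Y'$ irreducible. Both $Y\bar E_2$ and $Y'\bar E_2$ contain $\bar E_1$. Their sum is $\bar E_1E_1\bar E_1$, which consists of two copies of $\bar E_1$ and at most one other irreducible. So one of them, say $Y\bar E_2$, is exactly $\bar E_1$. Since $d(E_1)=d(E_2)$, we get $d(Y)=1$.
\end{proof}

\begin{definition}
A quadrilateral of finite index with a single angle is {\rm forked} if $\bar AC\cong Z\oplus\sigma$ with $\sigma$ invertible, and either $B\bar D\cong Z$ or $B\bar D\cong Z\oplus\tau$ with $\tau$ invertible.
\end{definition}

For a forked quadrilateral $d(Z)=\delta^2-1$, so (\ref{p}) gives the formula $\sec\theta=\delta^2-1$ of \cite{GI}. In particular $\delta^2>2$.

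\begin{corollary}\label{isforked}
In case a) of \ref{main} the quadrilateral is forked.
\end{corollary}
\begin{proof}
By (\ref{p}), $d(Z)>1$. So \ref{iso} and \ref{fork} give $\sigma$. If $B\bar D$ is not $Z$ it is reducible, so $\dim\Hom(\bar BB,\bar DD)\geq2$, and $\bar BB\cong\bar DD$ by $2$-transitivity. Then \ref{fork} applied to $\bar B$ and $\bar D$ gives $\tau$.
\end{proof}

NOTATION: For a forked quadrilateral, Frobenius reciprocity gives $C\cong A\sigma$. So $\bar AA\cong1\oplus W$, where $W=Z\bar\sigma$ is irreducible and self-conjugate. Write $AW\cong A\oplus V$. Then $V\neq0$, since $d(W)>1$, and the irreducible summands of $V$ are the vertices of $\Gamma$ at distance $3$ from the root.

\begin{lemma}\label{g}
Suppose the quadrilateral is forked with $B\bar D\cong Z\oplus\tau$, and let $g$ be the invertible $P-P$ bimodule $\tau\bar\sigma$. Then
$$B\bar B\cong1\oplus Wg^{-1},\qquad gW\cong Wg^{-1},\qquad Vg\cong V .$$
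\end{lemma}
\begin{proof}
We have $B\cong\tau D$, so $B\bar B\cong(W\sigma\oplus\tau)\bar\tau$, which is the first formula. The second holds because $B\bar B$ is self-conjugate. For the third we calculate $AB\bar B\cong CD\bar B$ in two ways:
$$AB\bar B\cong A\oplus Ag^{-1}\oplus Vg^{-1},\qquad
CD\bar B\cong A\sigma(\bar\sigma W\oplus\bar\tau)\cong A\oplus V\oplus Ag^{-1}.\qedhere$$
\end{proof}

\subsection{The depth.}

When $\tau$ is present, a path through an $M$-vertex may be a short cut in $\Gamma$, so the standard height has to be corrected near the root.

\begin{lemma}\label{forkheight}
A forked quadrilateral has a full height $h$ with $h(A)=1$ such that for every odd vertex $x$:

(i) $h(x\sigma)=h(x)$;

(ii) there is an odd vertex $x'$ with $h(x)=h(x')=|x'|$;

(iii) $|x|\leq\max(h(x),5)$.
\end{lemma}
\begin{proof}
If $B\bar D\cong Z$ take the height of \ref{full}; (i) holds because $C\cong A\sigma$.

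Otherwise let $g$ be as in \ref{g}. Since $g\subseteq B\bar D\bar CA$, right multiplication by $g$ permutes the odd vertices, by \ref{total}. On odd vertices put
$$h(x)=\min_{j\in\mathbb Z}|xg^j| .$$
Then $h(A)=1$ and (ii) is clear. Define $h$ on $Q$-vertices by (i), and on an $N$- or $M$-vertex as one more than the least height of its neighbours.

To see that this is a full height we must check that the heights of the neighbours of such a vertex, which are odd, differ by at most $2$. The $Q$-neighbours are obtained from the $P$-neighbours by multiplying by $\sigma$, for an $N$-vertex, or by $\tau=g\sigma$, for an $M$-vertex. So it is enough to compare two $P$-neighbours $x_1$ and $x_2$. They satisfy $x_2\subseteq x_1(1\oplus W)$ or $x_2\subseteq x_1(1\oplus Wg^{-1})$. As $h$ is invariant under $g$ we may suppose $x_2\subseteq x_1W$. Then $x_2g^{-j}\subseteq x_1g^jW$ for all $j$, so $h(x_2)\leq h(x_1)+2$.

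For (iii) write $x=x'g^j$ with $|x'|=h(x)=2k+1$. By \ref{g} each $VW^i$ is invariant under right multiplication by $g$, and its summands are within distance $2i+3$ of the root. If $k\geq1$ then $x'\subseteq VW^{k-1}$, so $|x|\leq2k+1$. If $k=0$ then $x'=A\subseteq VW$, so $|x|\leq5$.
\end{proof}

\begin{theorem}\label{forked}
For a forked quadrilateral the depth of $\Gamma$ is less than $2\delta^2$. If $\delta^2$ is an integer it is at most $2\delta^2-2$.
\end{theorem}
\begin{proof}
Use the height of \ref{forkheight}. Since $1-z$ is the projection onto $\sigma$, \ref{measures} gives, for any edge of $\Gamma$ from $y$ to $x$,
$$\zeta=\frac{\delta^2\pi_C(y,\cdot)-1_{x\sigma}}{\delta^2-1}.$$
The vertex $x\sigma$ has the same height as $x$. So if $y,x,y'$ is a path in $\Gamma$ with $h(y)<h(x)<h(y')$, applying \ref{two}(ii) and \ref{compare} to its two edges gives
$$\frac{\delta^2\phi_C(y)}{\delta^2-1}\leq\phi_B(x)\leq\frac{\delta^2\phi_C(y')-1}{\delta^2-1}.$$
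Hence $\phi_C(y')\geq\phi_C(y)+\delta^{-2}$.

Suppose some odd vertex has height $2k+1$ with $k\geq1$. By \ref{forkheight}(ii) there is a path $A=x_0,y_1,x_1,\dots,y_k,x_k$ in $\Gamma$ with $h(x_k)=|x_k|=2k+1$. Since $h(x_0)=1$, the height increases at every step. Now $y_1$ is the complement of $1$ in $A\bar A$, of dimension $\delta^2-1$, and $C=x_0\sigma$ is below it. So $\phi_C(y_1)\geq1/(\delta^2-1)>\delta^{-2}$, and therefore $\phi_C(y_k)>k\delta^{-2}$. On the other hand $x_k\sigma$ is above $y_k$, so $\phi_C(y_k)\leq1-\delta^{-2}$ by (\ref{least}). Thus $k<\delta^2-1$.

By \ref{forkheight}(iii) the depth is at most $\max(2k+2,6)$ for some integer $k<\delta^2-1$. This proves both claims when $\delta^2>3$. If $2<\delta^2\leq3$ then $\Gamma$ has norm at most $\sqrt3$, so its depth is at most $4$, and both claims hold again.
\end{proof}

Theorem \ref{main} now follows from \ref{isforked}, \ref{forked}, \ref{triangle}, \ref{cocomm} and \ref{total}. We also see that the first two of the five conditions imposed in \cite{BL} already force finite depth.

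\begin{corollary}
If $P\cap Q=N$, the quadrilateral cocommutes and $[P:N]=[Q:N]=[M:P]+1$, then $N\subseteq P$ has depth less than $2[P:N]$.
\end{corollary}
\begin{proof}
The complement $\sigma$ of $Z$ in $\bar AC$ has dimension $1$. So $C\cong A\sigma$ and $\bar AA\cong1\oplus Z\bar\sigma$, and both lower sides are $2$-transitive. Since $z$ is not a scalar, \ref{landau} shows that $e_Qe_P\neq e_N$. So there is a single angle and the quadrilateral is forked.
\end{proof}

\section{Examples.}

\subsection{Finite groups.}\label{groups}

Let a finite group $G$ act outerly on a II$_1$ factor $R$ and let $H,K$ be subgroups generating $G$. Then $R^G\subseteq R^H,R^K\subseteq R^{H\cap K}$ is a cocommuting quadrilateral with $[P:N]=[G:H]$ and $[M:P]=[H:H\cap K]$ (see \cite{SW}, \cite{GI}).

Take $G=S_n$, $n\geq3$, with $H$ and $K$ the stabilizers of two points. All four sides are $3$-transitive and $\sec\theta=n-1$. The graph $\Gamma$ is the induction-restriction graph for $S_{n-1}\subseteq S_n$, in which the sign representation is at distance $2n-2$ from the trivial one. So \ref{forked} is sharp at every integer index $n\geq3$.

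Take $G=PGL_k(\mathbb F_q)$, $k\geq3$, with $H$ and $K$ the stabilizers of a point and a hyperplane. The lower sides are $2$-transitive. If the point is off the hyperplane we are in case c). If it is on the hyperplane and $q=2$ then $|2p-1|=\delta^{-2}$, and we are in case b) by \ref{half}. So all three cases occur at arbitrarily large index.

\subsection{The GHJ quadrilaterals.}

The quadrilaterals obtained in \cite{GJ} and \cite{G} from the Coxeter graph $D_n$ have $\delta=2\cos(\pi/\ell)$ and $\sec\theta=\delta^2-1$, where $\ell=2n-2$. The numbers $1,\delta,\sec\theta$ are proportional to the sines of $\pi/\ell$, $2\pi/\ell$ and $3\pi/\ell$, so we are in case b) with $\gamma=\pi/\ell$. As $n\to\infty$ the triangle degenerates, the depth tends to infinity and the angles accumulate at $\cos^{-1}(1/3)$. The lower sides are Temperley-Lieb. So the hypothesis on the upper sides in a) is needed, and so is the restriction to compact subsets in \ref{quant}.

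\subsection{Degenerate triangles.}

Let $G=SU(n)$ act minimally on the hyperfinite II$_1$ factor $R$, and put $N=R^G\otimes1\subseteq R\otimes M_n(\mathbb C)$. Let $\rho$ be the defining representation and $\rho'=J\bar\rho J^{-1}$, where either $J=1$ and $n\geq3$, or $J$ is the standard symplectic matrix and $n\geq4$ is even. Let $P$ and $Q$ be the fixed points of $G$ in $R\otimes M_n(\mathbb C)$, acting on the matrices by $\mathrm{Ad}\,\rho$ and $\mathrm{Ad}\,\rho'$ respectively. By \cite{Was} they are $2$-transitive extensions of $N$ of index $n^2$ and infinite depth.

The representations $\rho$ and $\rho'$ agree on the real orthogonal or the symplectic subgroup $K$, which is irreducible on $\mathbb C^n$. So $M=(P\cup Q)''$ is fixed by $K$, and $N'\cap M\subseteq M_n(\mathbb C)^K=\mathbb C$.

The multiplicity space of $L^2(P)\ominus L^2(N)$ in $L^2(R\otimes M_n(\mathbb C))$ is the space of linear maps $\mathfrak{sl}_n\to M_n(\mathbb C)$, with the Hilbert-Schmidt inner product. In it $P$ and $Q$ correspond to $X\mapsto X$ and $X\mapsto JX^TJ^{-1}$. The second map has trace $n-1$ on $\mathfrak{sl}_n$ in the orthogonal case and $-n-1$ in the symplectic case. Dividing by $n^2-1$ we find $\sec\theta=\delta+1$ and $\sec\theta=\delta-1$ respectively. So the conclusion of b) fails on both edges of the region.

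\section{Finiteness.}

\subsection{Bounded index and depth.}

\begin{lemma}\label{finite}
Only finitely many standard invariants of quadrilaterals with a single angle have both $\delta$ and the depth of $\Gamma$ below a given bound. For each of them $\cos^2\theta$ lies in a cyclotomic field.
\end{lemma}
\begin{proof}
By (\ref{least}) each vertex of $\Gamma$ has at most $\delta^2$ neighbours, and $d(y)\leq\delta^{|y|}$. So the unitary fusion category $\mathcal C$ of even vertices has bounded rank and bounded fusion coefficients. There are only finitely many fusion categories with given fusion rules \cite{ENO}, and each has at most one unitary structure \cite{R}. So there are finitely many choices for $\mathcal C$.

By \ref{total}, $L^2(M)$ is an object of $\mathcal C$, and it contains each $y$ at most $d(y)$ times (see \cite[\S4.2]{GJ}). So there are finitely many choices for this object. A given object carries only finitely many inequivalent irreducible $Q$-system structures \cite{IK}, and the $Q$-system in $\mathcal C$ determines the planar algebra of $N\subseteq M$. Finally an irreducible subfactor of finite index has finitely many intermediate subfactors \cite{Wat}.

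The numbers $\delta^2$ and $p\delta^4$ are the dimensions of the objects $A\bar A$ and $AZ\bar C$ of $\mathcal C$, so they are cyclotomic integers \cite{ENO}. Now use (\ref{p}).
\end{proof}

\subsection{The allowed angles.}

\begin{proof}[Proof of \ref{quant}]
In case a) we have $\delta^2=1+\sec\theta$, and in case c) we have $\delta^2\leq1+\sec^2\theta$. So $\theta\leq\theta_0$ bounds $\delta$, and by \ref{main} it bounds the depth. On a compact subset of the region in b), $\delta$ and $\cot\gamma$ are bounded. In each case \ref{finite} applies. The symmetric groups of \S\ref{groups} satisfy both a) and c), so the sequence of angles is infinite and tends to $\pi/2$.
\end{proof}

\end{document}
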